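\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\dS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\begin{document}

\title[Smooth extensions and uniform rectifiability]{Smooth extensions of Sobolev boundary data characterise uniform rectifiability}
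\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a corkscrew domain in $\R^{d+1}$ with Ahlfors regular boundary, and any $0<p<\infty$. We prove that the boundary is uniformly rectifiable if and only if Haj\l{}asz--Sobolev data can be extended with $L^p$ control of the non-tangential maximal function of the gradient and of the conical square function of the Hessian. No connectivity is assumed. The extension can be chosen linear exactly when $p>d/(d+1)$. We also show that the local John condition is not necessary for the corresponding trace estimate, and we find the sharp condition for non-tangential traces in the plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To identify the boundary values of a class of functions on an open set $\Omega\subset\R^{d+1}$, one needs two estimates. A trace estimate bounds the boundary values by the function, and an extension estimate produces a controlled function from its boundary values. Each requires something of the geometry of $\Omega$. We ask exactly what is required when the boundary space is a first order Sobolev space.

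Throughout, $d\ge1$ and $E=\partial\Omega$ is Ahlfors $d$-regular: the measure $\sigma=\mathcal H^d|_E$ satisfies $\sigma(B(x,r))\approx r^d$ for $x\in E$ and $0<r<\diam E$. Put $\delta(y)=\dist(y,E)$ and
\[
\Gamma_\alpha(x)=\{y\in\Omega:|x-y|<\alpha\delta(y)\},\qquad \Gamma(x)=\Gamma_2(x).
\]
The non-tangential maximal function and the conical square function of a field $X$ on $\Omega$ are
\[
\NN(X)(x)=\sup_{\Gamma(x)}|X|,\qquad
\dS(X)(x)=\Big(\int_{\Gamma(x)}|X(y)|^2\frac{dy}{\delta(y)^{d+1}}\Big)^{1/2}.
\]
Non-tangential convergence at $x$ means convergence within every $\Gamma_\alpha(x)$. We call $u$ an \emph{extension} of $f$ if $u\to f$ non-tangentially $\sigma$-a.e. A function $g\ge0$ is a \emph{Haj\l{}asz gradient} of a measurable $f:E\to\R$ if
\[
|f(x)-f(y)|\le|x-y|\,(g(x)+g(y))
\]
for all $x,y$ outside a null set. The space $\dot M^{1,p}(E)$ consists of those $f$ for which $\|f\|_{\dot M^{1,p}}=\inf_g\|g\|_{p}$ is finite. Here $\|\cdot\|_p$ is taken with respect to $\sigma$.

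\begin{definition}
$\Omega$ is a \emph{corkscrew domain} if there is $c_0>0$ such that $B(x,r)\cap\Omega$ contains a ball of radius $c_0r$ whenever $x\in E$ and $0<r<\diam E$. It need not be connected.
\end{definition}

\begin{definition}
Let $\Omega$ be bounded. It is a \emph{local John domain} if there is $c>0$ with the following property. For $x\in E$ and $0<r<\diam E$, some $y\in B(x,r)\cap\Omega$ with $\delta(y)\ge cr$ can be reached from every $x'\in E\cap B(x,r)$ by a path in $\Omega\cup\{x'\}$ of length at most $r/c$ along which $\delta\ge c|\cdot-x'|$.

It has \emph{bounded turning} if there is $\Lambda>1$ such that any two distinct points $y,z\in\Omega$ lie in the same component of $\Omega\cap B(y,\Lambda|y-z|)$.
\end{definition}

Let $1<p<\infty$, and let $\Omega$ be a corkscrew domain with uniformly rectifiable (UR) boundary. Azzam, Mourgoglou and Villa \cite{AMV2} constructed, for $f\in \dot M^{1,p}\cap L^p$, a smooth extension with
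\begin{equation}\label{e:main}
\|\NN(\nabla u)\|_p+\|\dS(\delta\,\nabla^2u)\|_p\le C\|f\|_{\dot M^{1,p}}.
\end{equation}
For Lipschitz $f$ they showed that $\nabla u$ converges to the tangential gradient $\nabla_tf$. Their trace estimate assumes in addition the local John condition, whose sharpness they left open. Our results are the following.

\begin{maintheorem}\label{t:A}
Let $\Omega\subset\R^{d+1}$ be a corkscrew domain with Ahlfors $d$-regular boundary $E$. The following are equivalent, with $C$ in \eqref{e:main} independent of $f$.
\begin{enumerate}
\item[(a)] $E$ is uniformly rectifiable.
\item[(b)] For every $0<p<\infty$, each $f\in\dot M^{1,p}(E)$ has an extension $u\in C^\infty(\Omega)$ satisfying \eqref{e:main}.
\item[(c)] For some $0<p<\infty$, each compactly supported Lipschitz function on $E$ has an extension $u\in C^2(\Omega)$ satisfying \eqref{e:main}.
\end{enumerate}
When these hold, we also have the following.
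\begin{enumerate}
\item The extension constructed for (b) satisfies $\nabla u\to\nabla_tf$ non-tangentially $\sigma$-a.e., for every $f\in\dot M^{1,p}(E)$. It is Lipschitz on $\overline\Omega$ if $f$ is Lipschitz.
\item For $p>d/(d+1)$ it is given by a linear operator which does not depend on $p$.
\item For $p\le d/(d+1)$, no linear extension operator satisfies even $\|\NN(\nabla u)\|_p\le C\|f\|_{\dot M^{1,p}}$.
\end{enumerate}
\end{maintheorem}

Say that $\Omega$ has the \emph{trace property} $(T_p)$ if every $u\in C^1(\Omega)$ with $\NN(\nabla u)\in L^p$ has a non-tangential limit $\mathcal Tu$ at $\sigma$-a.e. point, and
\[
\|\mathcal Tu\|_{\dot M^{1,p}}\le C\|\NN(\nabla u)\|_p .
\]

\begin{maintheorem}\label{t:B}
Let $1<p<\infty$.
\begin{enumerate}
\item A bounded corkscrew domain in $\R^2$ with Ahlfors $1$-regular boundary has $(T_p)$ if and only if it has bounded turning.
\item For every $d\ge1$ there is a bounded corkscrew domain in $\R^{d+1}$, independent of $p$ and with UR boundary, which has $(T_p)$ and is not a local John domain.
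\end{enumerate}
\end{maintheorem}

If $(T_p)$ holds with $p>1$ and $E$ is UR, Theorem \ref{t:A} shows that $\mathcal T$ is onto and has a bounded linear right inverse. The trace in \cite{AMV2} may be an average of two one-sided limits, so $(T_p)$ is stronger than the trace estimate there. We do not characterise the domains on which that averaged trace is bounded, nor those with $(T_p)$ when $d\ge2$.

\medskip

We now place these results in the literature. Extensions with Carleson measure control go back to Varopoulos \cite{V}, and an $L^p$ theory is due to Hyt\"onen and Ros\'en \cite{HR}. Hofmann and Tapiola \cite{HT} extended BMO data from UR boundaries. Mourgoglou and Zacharopoulos \cite{MZ} then showed that rectifiability is not needed for such extensions. By Theorem \ref{t:A}, the situation is the opposite for data with one derivative.

Our extension is a Whitney sum of affine functions, as in \cite{AMV2} and in the work of Mourgoglou and Tolsa \cite{MT} on the regularity problem. We choose the affine functions differently. We also replace the Dorronsoro theorem of \cite{AMV1} by a reduction to Lipschitz data. The use of medians to reach small exponents is a known device; see \cite{HIT}. The endpoint case of Theorem \ref{t:A}(3) is modelled on Peetre's theorem \cite{P} that there is no bounded linear extension from $L^1$ to $W^{1,1}$.

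The work closest to the implication (c)$\Rightarrow$(a) is Merlo's proof \cite{M} of the WALA conjecture of David and Semmes: $E$ is UR if Lipschitz functions are nearly affine on all but a Carleson family of cubes. See \cite{B} for the qualitative problem. An application to the elliptic regularity problem, joint with Mourgoglou, is announced in \cite{M}. Without connectivity, a small Hessian only shows that $f$ is nearly affine on a small portion of a cube. We therefore prove a version of Merlo's theorem under this weaker hypothesis, Proposition \ref{p:wala}.

Several features of our argument appear already in \cite{M}. These are the pigeonholing of directions, the separation of scales, and the alternation between reducing the gradient and adding a transverse perturbation which is detected on finite configurations. In \cite{M} the gradient is reduced by width functions, built from a quantitative decomposability bundle. We reduce it by a descent step for a convex energy. This makes the proof short and independent of \cite{M}.

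\section{Notation and preliminaries}

Implicit constants may depend on the dimensions, on $p$, and on the constants in the hypotheses in force. Balls are open. We write $\pi_V$ for the orthogonal projection onto $V$, and $M$ for the uncentred maximal operator of $\sigma$ over balls centred on $E$. In Sections \ref{s:sob}--\ref{s:ur}, $E$ may be any closed Ahlfors $d$-regular subset of $\R^n$, $n>d$.

If $B$ has radius $r$ and $L$ is an affine plane of dimension at most $d-1$, a covering by balls of radius $sr$ gives
\begin{equation}\label{e:thin}
\sigma\{z\in B:\dist(z,L)\le sr\}\lesssim s\,r^d .
\end{equation}

\subsection{Sobolev spaces}\label{s:sob}
We fix $q=d/(d+1)$. Let $g$ be a Haj\l{}asz gradient of $f$, and let $B$ be centred on $E$ with radius $r\lesssim\diam E$. By \cite[Theorem 8.7]{H}, if $g\in L^q(2B)$ then $f\in L^1(B)$ and
\begin{equation}\label{e:SP}
\fint_B|f-f_B|\,d\sigma\lesssim r\Big(\fint_{2B}g^q\,d\sigma\Big)^{1/q}.
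\end{equation}
By the same theorem, if $p>d$ then, outside a null set,
\begin{equation}\label{e:morrey}
|f(x)-f(y)|\lesssim|x-y|^{1-d/p}\|g\|_p .
\end{equation}

\subsection{Dyadic lattices}
Let $\DD$ be a David--Semmes lattice on $E$ \cite[Chapter I.3]{DS2}. Each $Q\in\DD$ has a side length $\ell(Q)\in2^{\mathbb Z}$ and a centre $x_Q\in Q$, with
\[
E\cap c_1B_Q\subset Q\subset B_Q:=B(x_Q,\ell(Q)).
\]
Cubes of different generations are regarded as different, and $Q\subset R$ includes the requirement $\ell(Q)\le\ell(R)$. If $E$ is bounded, the first generation is $\{E\}$, with side $\ell_0\approx\diam E$. Otherwise $\ell_0=\infty$.

Numbers $a_Q\ge0$ are \emph{$C$-Carleson} if $\sum_{Q\subset R}a_Q\sigma(Q)\le C\sigma(R)$ for all $R\in\DD$. A family of cubes is $C$-Carleson if its indicator is. The John--Nirenberg inequality for $C$-Carleson sequences reads
\begin{equation}\label{e:JN}
\sigma\Big\{x\in R:\sum_{Q\subset R}a_Q\one_Q(x)>Ct\Big\}\lesssim e^{-ct}\sigma(R).
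\end{equation}

\begin{lemma}\label{l:pack}
Let $\mathcal F\subset\DD$. Suppose that each $R\in\DD$ has disjoint subcubes $R_i$ with $\sum\sigma(R_i)\le\frac12\sigma(R)$, such that the cubes $Q\in\mathcal F$ contained in $R$ but in no $R_i$ satisfy $\sum\sigma(Q)\le C\sigma(R)$. Then $\mathcal F$ is $2C$-Carleson.
\end{lemma}

\begin{proof}
The best Carleson constant $C'$ of any finite subfamily satisfies $C'\le C+C'/2$.
\end{proof}

\subsection{Uniform rectifiability}\label{s:ur}
$E$ is UR if there are $c,C>0$ such that each $E\cap B(x,r)$, with $x\in E$ and $r<\diam E$, shares measure at least $cr^d$ with a $C$-Lipschitz image of a $d$-dimensional ball of radius $r$. We use two theorems of David and Semmes.

\begin{theorem}[\cite{DS1}]\label{t:beta}
If $E$ is UR and $K\ge1$, then the numbers $\inf_L\ell(Q)^{-2}\fint_{KB_Q}\dist(\cdot,L)^2d\sigma$ are Carleson. The infimum is over affine $d$-planes.
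\end{theorem}

\begin{theorem}[{the BAUP criterion, \cite[Proposition II.3.18]{DS2}}]\label{t:baup}
Suppose that for each $\eta>0$, all cubes $Q$ outside a Carleson family have the following property. There is a union $Y$ of affine $d$-planes such that $\dist(\cdot,Y)\le\eta\ell(Q)$ on $E\cap2B_Q$ and $\dist(\cdot,E)\le\eta\ell(Q)$ on $Y\cap2B_Q$. Then $E$ is UR.
\end{theorem}

Let $E$ be UR and let $h$ be Lipschitz. For a.e. $x\in E$ there are a $d$-plane $T_x\ni x$ and a vector $\nabla_th(x)$ parallel to it such that
\begin{equation}\label{e:rad}
\dist(z,T_x)+|h(z)-h(x)-\nabla_th(x)\cdot(z-x)|=o(|z-x|),\qquad E\ni z\to x.
\end{equation}
This is Rademacher's theorem on rectifiable sets \cite[Chapters 10 and 11]{Mag}; Ahlfors regularity turns approximate tangent planes into true ones. Two Lipschitz functions have the same tangential gradient a.e. on the set where they agree. A function $f$ with Haj\l{}asz gradient $g\in L^p$ agrees a.e. on $\{g\le\lambda\}$ with a $2\lambda$-Lipschitz function on $\R^n$. This defines $\nabla_tf$ a.e.

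\subsection{Shadows and a boundary Poincar\'e inequality}
We return to $E=\partial\Omega\subset\R^{d+1}$. For $y\in\Omega$ let $\hat y$ be a nearest point of $E$. The \emph{shadow} of $y$ is
\[
\Delta(y)=\{x\in E:y\in\Gamma(x)\}=E\cap B(y,2\delta(y)).
\]
It contains $E\cap B(\hat y,\delta(y))$, so $\sigma(\Delta(y))\approx\delta(y)^d$ when $\delta(y)\lesssim\diam E$.

\begin{lemma}\label{l:poinc}
Let $B$ be centred on $E$, with radius $r\lesssim\diam E$. Let $w\ge0$ be bounded and locally Lipschitz in $B\cap\Omega$. Put $w^*(x)=\lim_{h\to0}\sup\{w(y):y\in\Gamma(x)\cap B,\ \delta(y)<h\}$, where $\sup\emptyset=0$. Then
\[
\int_{B\cap\Omega}w\,dy\lesssim r\int_{B\cap\Omega}|\nabla w|\,dy+r\int_{\overline B}w^*\,d\sigma .
\]
\end{lemma}

\begin{proof}
Let $v=w\min\{1,(\delta/h-1)_+\}$ in $B\cap\Omega$ and $v=0$ in $B\setminus\Omega$. Then $v$ is locally Lipschitz in $B$ and vanishes near $E$. Since $\sigma(B(x,s))\lesssim s^d$ for all balls, the Meyers--Ziemer inequality \cite{MeZ} gives $\int|\phi|\,d\sigma\lesssim\int|\nabla\phi|\,dy$ for compactly supported Lipschitz $\phi$. Apply it to $\phi=(v-v_B)\chi$. Here $v_B$ is the Lebesgue mean, and $\chi$ is a cutoff supported in $B$ and equal to $1$ on $\frac12B$. With the usual Poincar\'e inequality we get
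\[
r^dv_B\lesssim\int_B|\nabla v|\le\int_{B\cap\Omega}|\nabla w|+\frac1h\int_{B\cap\Omega\cap\{h<\delta<2h\}}w .
\]
In the last integral insert the factor $h^{-d}\sigma(\Delta(y))\approx1$ and use Fubini's theorem. That term is then at most $C\int\sup\{w(y):y\in\Gamma(x)\cap B,\ \delta(y)<2h\}\,d\sigma(x)$. Let $h\to0$ and use dominated convergence.
\end{proof}

\section{The trace estimate}

\subsection{Proof of Theorem \ref{t:B}(1): sufficiency}
Let $\Omega\subset\R^2$ have bounded turning, and let $\NN(\nabla u)\in L^p$. We claim that for $x\in E$ and $y,z\in\Omega\cap B(x,r)$,
\begin{equation}\label{e:plane}
|u(y)-u(z)|\lesssim\int_{B(x,Cr)}\NN(\nabla u)\,d\sigma .
\end{equation}
Given this, $u$ extends continuously to $\overline\Omega$, and $CM(\NN(\nabla u))$ is a Haj\l{}asz gradient of its boundary values. So $(T_p)$ follows.

The points $y,z$ are joined by a path in $\Omega$ inside a closed square $D$ centred at $x$, of side $(4\Lambda+4)r$. Divide $D$ into closed squares of side $h$. Keep those contained in $\Omega\cap\{\delta\ge h\}$, and let $K$ be the component of their union which contains $y$. For small $h$ we have $z\in K$. Put
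\[
Z=([y,z]\cap K)\cup\partial K\subset\Omega .
\]
Each complementary component of a planar continuum has connected boundary \cite{N}. Hence the two ends of each interval of $[y,z]\setminus K$ are connected in $\partial K$. As $Z$ is a finite union of segments, it contains a simple polygonal arc from $y$ to $z$. Thus $|u(y)-u(z)|\le\int|\nabla u|\,d\mu$, where $\mu=\mathcal H^1|_Z$.

An edge of $\partial K$ lies either in $\partial D$ or in $\{h\le\delta\le3h\}$. A ball $B(\xi,s)$ with $\xi\in E$ meets no edge of the second kind if $s\le h$. By Ahlfors regularity it meets $O(s/h)$ of them otherwise. Therefore $\mu(B(\xi,s))\lesssim s$.

Given $t>0$, choose points $y_i\in Z\cap\{|\nabla u|>t\}$ such that the balls $B(y_i,2\delta(y_i))$ are disjoint and their fivefold dilates cover that set. Then
\[
\mu\{|\nabla u|>t\}\lesssim\sum_i\delta(y_i)\lesssim\sum_i\sigma(\Delta(y_i))\le\sigma\big(B(x,Cr)\cap\{\NN(\nabla u)>t\}\big).
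\]
Integrating in $t$ proves \eqref{e:plane}.

\subsection{Proof of Theorem \ref{t:B}(1): necessity}
Assume $(T_p)$. Suppose that $y,z$ lie in different components of $\Omega\cap B(y,\Lambda r)$, where $r=|y-z|$ and $\Lambda\ge20$. We must bound $\Lambda$.

There is a point $x\in E\cap[y,z]$. Put $\rho=\Lambda r/2$, and let $U$ be the component of $\Omega\cap B(x,\rho)$ containing $y$. Then $z\notin U$. Take $\chi\in C_c^\infty(B(x,\rho))$ equal to $1$ on $B(x,\rho/2)$, with $|\nabla\chi|\lesssim1/\rho$. The function $u=\chi\one_U$ is smooth in $\Omega$, and $\NN(\nabla u)\lesssim\rho^{-1}\one_{B(x,3\rho)}$. So $f=\mathcal Tu$ satisfies $\|f\|_{\dot M^{1,p}}\lesssim\rho^{1/p-1}$.

On $E\cap B(x,3r)$ the function $f$ takes only the values $0$ and $1$. Apply Lemma \ref{l:poinc} in $B(x,2r)$ to $u$ and to $1-u$. Both have zero gradient and positive integral there, so $f$ takes each value on a set of positive measure. Now \eqref{e:morrey} gives $1\lesssim(r/\rho)^{1-1/p}$. Hence $\Lambda\lesssim1$. \qed

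\subsection{Proof of Theorem \ref{t:B}(2): a domain with thin necks}
Let $D=(0,1)^d$ and
\[
h(s)=\min\Big\{\dist(s,\partial D),\ \dist(s_1,\{2^{-k}\}_{k\ge0})+\tfrac12s_1^2\Big\},\qquad
\Omega=\{(s,t):s\in D,\ |t|<h(s)\}.
\]
The function $h$ is $2$-Lipschitz. The boundary consists of the two graphs $x^\pm(s)=(s,\pm h(s))$, $s\in\overline D$, so it is Ahlfors regular and UR. Also $\delta(s,t)\ge(h(s)-|t|)/\sqrt5$. For $r\le1$, every $s\in\overline D$ is within distance $r$ of some $s'$ with $h(s')\ge cr$. The points $(s',\pm(h(s')-cr))$ then give the corkscrew condition.

Let $r=2^{-k}$ be small. Consider the two points $x^+(s)$ with $s_1=r\pm r/4$ and all other coordinates of $s$ equal to $1/2$. They are less than $2r$ apart. A path joining them in $\Omega$ crosses $\{s_1=r\}$, where $\delta\le r^2$, at distance at least $r/4$ from both. So the local John condition fails.

Now let $\NN(\nabla u)\in L^p$. Changing the aperture changes $\|\NN(\nabla u)\|_p$ by a bounded factor, by the argument of \cite[Lemma 1]{FS}. Let $N(s)$ be the supremum of $|\nabla u|$ over $\Gamma_3(x^+(s))\cup\Gamma_3(x^-(s))$. Then $\|N\|_{L^p(D)}\lesssim\|\NN(\nabla u)\|_p$. These two cones cover the vertical segment over $s$. So for a.e. $s$ the vertical limits $f^\pm(s)$ of $u$ at $x^\pm(s)$ exist, and
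\[
|f^+(s)-f^-(s)|\le2h(s)N(s).
\]
They are a.e. non-tangential limits, because $\Omega$ is a Lipschitz graph domain near $x^\pm(s)$, and $\nabla u$ is bounded in every cone at a.e. point.

For $0<a<1$ the function $s\mapsto u(s,\pm ah(s))$ has gradient at most $3N$. Letting $a\to1$ gives $\|\nabla f^\pm\|_{L^p(D)}\lesssim\|N\|_{L^p(D)}$. As $D$ is a cube and $p>1$, the functions $f^\pm$ have a common Haj\l{}asz gradient $g$ on $D$ with the same bound \cite{H}. Finally, $|x^+(s)-x^-(s')|\ge\max\{|s-s'|,h(s)\}$. Hence $x^\pm(s)\mapsto g(s)+2N(s)$ is a Haj\l{}asz gradient of $\mathcal Tu$. \qed

\section{Building the extension}

In this section $E$ is UR. We prove the implication (a)$\Rightarrow$(b) and items (1)--(3) of Theorem \ref{t:A}.

\subsection{Two lemmas on affine approximation}
Call $(L,A)$ an \emph{adapted pair} if $L$ is an affine $d$-plane and $A$ is an affine function whose gradient is parallel to $L$. For a ball $B$ of radius $r$ centred on $E$, put
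\[
\gamma_h(B;L,A)=\frac1r\Big(\fint_B|h-A|^2+|\nabla A|^2\dist(\cdot,L)^2\,d\sigma\Big)^{1/2}.
\]
The first lemma is a form of \cite[Proposition III.4.2]{DS2}, with coefficients like those of \cite{AMV1}.

\begin{lemma}\label{l:graph}
Let $h$ be $\lambda$-Lipschitz and $K\ge1$. There are adapted pairs $(L_Q,A_Q)$ such that the numbers $\gamma_h(KB_Q;L_Q,A_Q)^2$ are $C_K\lambda^2$-Carleson.
\end{lemma}

\begin{proof}
We may take $\lambda=1$. The graph of $h|_E$ is a bi-Lipschitz image of $E$, so it is UR with controlled constants. By Theorem \ref{t:beta} there are $d$-planes $\widetilde L_Q\subset\R^{d+2}$ for which the numbers
\[
b_Q^2=\ell(Q)^{-2}\fint_{KB_Q}\dist\big((z,h(z)),\widetilde L_Q\big)^2d\sigma(z)
\]
are Carleson. If $b_Q$ exceeds a small constant, take $A_Q\equiv h(x_Q)$ and any $L_Q$.

Otherwise, let $(v,v')\in\R^{d+1}\times\R$ be a unit vector parallel to $\widetilde L_Q$. The projection to $\R^{d+1}$ of a ball of radius $C\ell(Q)$ in $\widetilde L_Q$ lies within $C|v|\ell(Q)$ of a plane of dimension at most $d-1$. By Chebyshev's inequality, half of $\sigma|_{KB_Q}$ lies within $C(|v|+b_Q)\ell(Q)$ of such a plane. So \eqref{e:thin} gives $|v|\gtrsim1$. Thus $\widetilde L_Q$ is the graph of $A_Q|_{L_Q}$ for an adapted pair with $|\nabla A_Q|\lesssim1$. Then $\dist(z,L_Q)+|h(z)-A_Q(z)|\lesssim\dist((z,h(z)),\widetilde L_Q)$, which proves the lemma.
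\end{proof}

Let $\bar z$ be the centre of mass of $\sigma|_{B_Q}$, and consider the quadratic form
\[
\Theta(v)=\fint_{B_Q}|v\cdot(z-\bar z)|^2d\sigma(z).
\]
Let $V_Q$ be spanned by orthonormal eigenvectors for its $d$ largest eigenvalues. Let $\mathcal A_Q$ be the space of affine functions with gradient in $V_Q$.

\begin{lemma}\label{l:proj}
There is $\tau\in(0,1/2)$ with the following property. Let $Y\subset E\cap B_Q$ satisfy $\sigma(B_Q\setminus Y)\le\tau\sigma(B_Q)$. For $h\in L^1(Y)$ there is a unique $\Pi h\in\mathcal A_Q$ such that $\int_Y(h-\Pi h)A'\,d\sigma=0$ for all $A'\in\mathcal A_Q$. For every adapted pair $(L,A)$,
\[
\sup_{B_Q}|\Pi h-A|\lesssim\fint_Y|h-A|\,d\sigma+|\nabla A|\Big(\fint_{B_Q}\dist(\cdot,L)^2d\sigma\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell(Q)$. If the $d$-th largest eigenvalue is $s^2\ell^2$, then half of $\sigma|_{B_Q}$ lies within $Cs\ell$ of a $(d-1)$-plane. So $s\gtrsim1$ by \eqref{e:thin}, and
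\begin{equation}\label{e:cov}
\Theta(v)\gtrsim\ell^2|\pi_{V_Q}v|^2 .
\end{equation}
For $A'\in\mathcal A_Q$ this gives $\fint_{B_Q}|A'|^2=A'(\bar z)^2+\Theta(\nabla A')\gtrsim\sup_{B_Q}|A'|^2$. For small $\tau$, the same lower bound holds for the mean over $Y$. Hence $\Pi$ is well defined, and the identity $\int_Y|\Pi h|^2=\int_Yh\,\Pi h$ gives $\sup_{B_Q}|\Pi h|\lesssim\fint_Y|h|$.

Put $\beta^2\ell^2=\fint_{B_Q}\dist(\cdot,L)^2d\sigma$. A unit vector $v\perp L$ has $\Theta(v)\le\beta^2\ell^2$. By \eqref{e:cov}, the angle between $L$ and $V_Q$ is $O(\beta)$. So some $A'\in\mathcal A_Q$ has $\sup_{B_Q}|A-A'|\lesssim|\nabla A|\beta\ell$. Now write $\Pi h-A=\Pi(h-A')+(A'-A)$.
\end{proof}

\subsection{Definition of $u$}
Let $g$ be a Haj\l{}asz gradient of $f$ with $\|g\|_p\le2\|f\|_{\dot M^{1,p}}$. Let $m_Q$ be the least $m\ge0$ such that $\sigma(B_Q\cap\{g>m\})\le\tau\sigma(B_Q)$. Put
\[
Y_Q=E\cap B_Q\quad\text{if }p>q,\qquad\qquad Y_Q=E\cap B_Q\cap\{g\le m_Q\}\quad\text{if }p\le q .
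\]
In both cases $f\in L^1(Y_Q)$. Let $\Pi_Q$ be the projection of Lemma \ref{l:proj} for $Y=Y_Q$.

Decompose $\Omega$ into dyadic Whitney cubes $I$ with $10\diam I\le\dist(I,E)\lesssim\ell(I)$. Take a smooth partition of unity $\varphi_I$ with $\supp\varphi_I\subset1.1I$ and $|\nabla^k\varphi_I|\lesssim\ell(I)^{-k}$. If $\ell(I)\le\ell_0$, choose $Q_I\in\DD$ with $\ell(Q_I)=\ell(I)$ and $\dist(I,Q_I)\lesssim\ell(I)$, and put $A_I=\Pi_{Q_I}f$. If $\ell(I)>\ell_0$, let $A_I$ be the constant $\Pi_Ef(x_E)$. Define
\[
u=\sum_I\varphi_IA_I\in C^\infty(\Omega).
\]
For $p>q$ this is linear in $f$ and independent of $p$, as required in Theorem \ref{t:A}(2).

\subsection{A pointwise estimate}
Fix an aperture $\alpha\ge2$ and put
\[
W_Q=\{y\in\Omega:\ell(Q)/2<\delta(y)\le\ell(Q),\ \dist(y,Q)<\alpha\ell(Q)\}.
\]
The sets $W_Q$ with $Q\ni x$ cover $\Gamma_\alpha(x)\cap\{\delta\le\ell_0\}$. If $\supp\varphi_I$ meets $W_Q$, then $\ell(Q)\lesssim\ell(I)\le\ell(Q)$. Choose $K=K(\alpha)\ge2$ so that in this situation $Q\subset KB_{Q_I}$ and $B_{Q_I}\subset KB_Q$. We also require $E\subset KB_{Q_I}$ whenever $\ell(I)\le\ell_0$ and $\supp\varphi_I$ meets $\{\delta>\ell_0\}$. Note that $u$ does not depend on $\alpha$ or $K$.

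For $\lambda>0$, let $f_\lambda$ be an $8\lambda$-Lipschitz function equal to $f$ a.e. on $\{g\le4\lambda\}$.

\begin{lemma}\label{l:G}
There is a lower semicontinuous function $G$ on $E$, with $g\le G$ a.e. and $\|G\|_p\lesssim\|g\|_p$, with the following property. Put $F_\lambda=\{G\le\lambda\}$ and $\rho_\lambda=\dist(\cdot,F_\lambda)$. If $KB_Q$ meets $F_\lambda$, then
\[
\int_{Y_Q}|f-f_\lambda|\,d\sigma\lesssim\lambda\int_{KB_Q}\rho_\lambda\,d\sigma .
\]
\end{lemma}

\begin{proof}
If $p\le q$, put $G(x)=\sup\{m_Q:x\in KB_Q\}$. The density theorem gives $g\le G$ a.e. Also $\{G>\lambda\}\subset\{M\one_{\{g>\lambda\}}>c\}$, so $\|G\|_p\lesssim\|g\|_p$. If $KB_Q$ meets $F_\lambda$, then $m_Q\le\lambda$ and the left side vanishes.

If $p>q$, put $G=(Mg^q)^{1/q}$. For $x\in E\setminus F_\lambda$, the ball $B_x=B(x,2\rho_\lambda(x))$ meets $F_\lambda$. So the means of $g^q$ over $B_x$ and $2B_x$ are at most $\lambda^q$. As $4^{-q}\le1/2$, the function $f-f_\lambda$ vanishes on half of $B_x$. It has Haj\l{}asz gradient $g+4\lambda$, so \eqref{e:SP} gives
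\[
\int_{B_x}|f-f_\lambda|\,d\sigma\lesssim\lambda\rho_\lambda(x)^{d+1}\lesssim\lambda\int_{\frac1{10}B_x}\rho_\lambda\,d\sigma .
\]
Cover $Y_Q\setminus F_\lambda$ by balls $B_x$, centred in that set, with the balls $\frac1{10}B_x$ disjoint. The latter lie in $KB_Q$, since $\rho_\lambda\le(K+1)\ell(Q)$ on $B_Q$. Summing proves the lemma.
\end{proof}

Put $e_\lambda(Q)=\ell(Q)^{-d-1}\int_{2KB_Q}\rho_\lambda\,d\sigma$ if $Q$ meets $F_\lambda$, and $e_\lambda(Q)=0$ otherwise. In the first case $\rho_\lambda\le3K\ell(Q)$ on $2KB_Q$. So $e_\lambda(Q)\lesssim1$, and
\begin{equation}\label{e:e}
\sum_{Q\subset R}e_\lambda(Q)^2\sigma(Q)\lesssim\int_{3KB_R\setminus F_\lambda}\ \sum_{j:\,3K2^j\ge\rho_\lambda(x)}\frac{\rho_\lambda(x)}{2^j}\,d\sigma(x)\lesssim\sigma(R).
\end{equation}

\begin{lemma}\label{l:point}
Let $Q$ meet $F_\lambda$, and let $(L,A)$ be an adapted pair. For $k=0,1,2$,
\[
\ell(Q)^{k-1}\sup_{W_Q}|\nabla^k(u-A)|\lesssim\lambda e_\lambda(Q)+\gamma_{f_\lambda}(KB_Q;L,A).
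\]
\end{lemma}

\begin{proof}
We have $u-A=\sum\varphi_I(A_I-A)$, with boundedly many terms at each point. Suppose that $\supp\varphi_I$ meets $W_Q$. Lemmas \ref{l:proj} and \ref{l:G} bound $\ell(Q)^{-1}\sup_{B_{Q_I}}|A_I-A|$ by the right side. As $A_I-A$ is affine, the same bound holds for $\ell(Q)^{-1}\sup_{W_Q}|A_I-A|$ and for $|\nabla(A_I-A)|$. Apply the Leibniz rule.
\end{proof}

If $E$ is bounded, then $u$ is constant on $\Omega\cap\{\delta>C\ell_0\}$. The same proof, with $A\equiv f_\lambda(x_E)$, gives $|\nabla u|+\delta|\nabla^2u|\lesssim\inf_EG$ on $\Omega\cap\{\ell_0<\delta\le C\ell_0\}$. So the region $\{\delta>\ell_0\}$ contributes at most $CG$ to $\NN(\nabla u)$ and to $\dS(\delta\nabla^2u)$. We ignore it from now on.

\subsection{Proof of Theorem \ref{t:A}(b): the $L^p$ estimates}
Lemma \ref{l:point} with $A\equiv f_\lambda(x_Q)$ gives $\NN(\nabla u)\lesssim\lambda$ on $F_\lambda$. Hence $\NN(\nabla u)\lesssim G$, which bounds the first term in \eqref{e:main}.

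Put $\omega_Q=\ell(Q)\sup_{W_Q}|\nabla^2u|$. Let $\DD^k$ consist of the cubes which meet $F_{2^k}$ but not $F_{2^{k-1}}$. A cube in no $\DD^k$ meets every $F_\lambda$, and so has $\omega_Q=0$. Thus
\[
\dS(\delta\nabla^2u)^2\lesssim S:=\sum_{k\in\mathbb Z}S_k,\qquad S_k=\sum_{Q\in\DD^k}\omega_Q^2\one_Q .
\]
By Lemmas \ref{l:point} and \ref{l:graph} and by \eqref{e:e}, the numbers $\omega_Q^2$ with $Q\in\DD^k$ are $C4^k$-Carleson. Put $O_k=\{G>2^k\}$. The cubes of $\DD^k$ lie in $O_{k-1}$. Applying \eqref{e:JN} in the maximal ones gives
\[
\sigma\{S_k>4^kt\}\lesssim e^{-ct}\sigma(O_{k-1}).
\]
Outside $O_j$ we have $S_k=0$ for all $k>j$. If $S>2\cdot4^j$ at such a point, then $S_k>2^{j+k}$ for some $k\le j$. Hence
\[
\sigma\{S>2\cdot4^j\}\lesssim\sigma(O_j)+\sum_{k\le j}e^{-c2^{j-k}}\sigma(O_{k-1}).
\]
Multiply by $2^{jp}$ and sum over $j$. We get $\|S^{1/2}\|_p^p\lesssim\sum_k2^{kp}\sigma(O_k)\lesssim\|G\|_p^p$, which proves \eqref{e:main}.

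\subsection{Proof of Theorem \ref{t:A}(1): convergence of $u$ and $\nabla u$}
For a.e. $x\in E$ there is $\lambda$ such that $x\in F_\lambda$ is a density point of $F_\lambda$, $f(x)=f_\lambda(x)$, $\nabla_tf(x)=\nabla_tf_\lambda(x)$, and \eqref{e:rad} holds for $f_\lambda$. By Ahlfors regularity, $\rho_\lambda(z)=o(|z-x|)$ for $z\in E$. Apply Lemma \ref{l:point} with $L=T_x$ and $A(y)=f(x)+\nabla_tf(x)\cdot(y-x)$. Its right side tends to $0$ as $Q\ni x$ shrinks. So $u\to f(x)$ and $\nabla u\to\nabla_tf(x)$ in $\Gamma_\alpha(x)$. Taking $\alpha=2,3,\dots$ gives non-tangential convergence, and completes the proof of (b).

If $f$ is Lipschitz, Lemma \ref{l:proj} with constant $A$ gives $|\nabla u(y)|\lesssim\Lip f$ and $|u(y)-f(\hat y)|\lesssim\delta(y)\Lip f$. Use the first bound for pairs with $|y-z|<\delta(y)$ and the second for all other pairs. It follows that $u$ is Lipschitz on $\overline\Omega$. \qed

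\subsection{Proof of Theorem \ref{t:A}(3): failure of linearity}
Let $p\le q$. Suppose that $T$ is a linear extension operator, from compactly supported Lipschitz functions to $C^1(\Omega)$, with $\|\NN(\nabla Tf)\|_p\lesssim\|f\|_{\dot M^{1,p}}$. After a dilation, fix a ball $B$ centred on $E$ of radius $1<\diam E$, and a ball $B_0\subset B\cap\Omega$. For a continuous field $X$ and $y\in B\cap\Omega$,
\begin{equation}\label{e:emb}
|X(y)|\lesssim\delta(y)^{-d/p}\|\NN(X)\|_p,\qquad\int_{B\cap\Omega}|X|\lesssim\|\NN(X)\|_q .
\end{equation}
The first bound holds because $\NN(X)\ge|X(y)|$ on $\Delta(y)$. For the second, put $a(t)=\sigma\{\NN(X)>t\}$. If $|X(y)|>t$, then $\Delta(y)\subset\{\NN(X)>t\}$ and $\delta(y)\lesssim a(t)^{1/d}$. By Fubini's theorem, these points $y$ fill a volume of at most
\[
Ca(t)^{1+1/d}\le Ca(t)\,t^{q-1}\|\NN(X)\|_q^{1-q}.
\]
Integration in $t$ gives the second bound.

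Let $\mathcal L$ be the set of Lipschitz functions on $E$ which are supported in $3B$ and bounded by $1$. For $0<h<1$ take a maximal $h$-separated set $\{x_i\}\subset E\cap3B$, which has $O(h^{-d})$ points. Take $C/h$-Lipschitz functions $0\le\phi_i\le1$, supported in $B(x_i,2h)$, with sum $1$ on $E\cap3B$. For $f\in\mathcal L$ write
\[
f=\sum_if(x_i)\phi_i+\sum_i(f-f(x_i))\phi_i .
\]
Here $\|\phi_i\|_{\dot M^{1,p}}\lesssim h^{d/p-1}$ and $\|(f-f(x_i))\phi_i\|_{\dot M^{1,p}}\lesssim h^{d/p}\Lip f$. Apply $T$, use \eqref{e:emb} on each term, and let $h\to0$.

If $p<q$, then $d/p-1>d$, and we find that $\nabla Tf=0$ in $B\cap\Omega$. If $p=q$, then $d/p-1=d$, and we find that $|\nabla Tf(y)|\le C_y\|f\|_1$. Moreover, for $p=q$ and $f_1,\dots,f_N\in\mathcal L$,
\[
\int_{B\cap\Omega}\max_{j\le N}|\nabla Tf_j|\le\sum_i\int_{B\cap\Omega}|\nabla T\phi_i|+Ch\sum_{j\le N}\Lip f_j\le C+o(1),
\]
with $C$ independent of $N$. By dominated convergence, in both cases $\nabla Tf_j\to0$ in $L^1(B\cap\Omega)$ whenever $f_j\in\mathcal L$ tends to $0$ weakly in $L^1(\sigma)$.

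Normalised measure on $E\cap2B$ has no atoms. So it carries independent random variables $h_j$ uniformly distributed in $[-1,1]$. Extend them by $0$, and choose $f_j\in\mathcal L$ with $\|f_j-h_j\|_1\to0$. Then $f_j\to0$ weakly. If $c_j$ is the mean of $Tf_j$ on $B_0$, then $Tf_j-c_j\to0$ in $L^1(B_0)$. For $s>0$, apply Lemma \ref{l:poinc} to $w=(s-|Tf_j-c_j|)_+$ and let $j\to\infty$. We obtain
\[
s|B_0|\lesssim\limsup_j\int_{2B}(s-|h_j-c_j|)_+\,d\sigma\lesssim s^2 .
\]
This is false for small $s$. \qed

\section{Necessity of uniform rectifiability}

Since (b)$\Rightarrow$(c) is trivial, it remains to prove (c)$\Rightarrow$(a). Given $\theta,\ve>0$, call $P\in\DD$ \emph{$(\theta,\ve)$-bad for $f$} if
\[
\sigma\{x\in2B_P:|f(x)-A(x)|<\ve\ell(P)\}<\theta\,\sigma(2B_P)\quad\text{for every affine function }A .
\]

\begin{proposition}\label{p:wala}
Let $E\subset\R^n$ be closed and Ahlfors $d$-regular, and let $0<\theta<1$. Suppose that for every $\ve>0$ and every $1$-Lipschitz $f:\R^n\to\R$, the $(\theta,\ve)$-bad cubes for $f$ form a $C(\ve)$-Carleson family, with $C(\ve)$ independent of $f$. Then $E$ is UR.
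\end{proposition}

We prove this in Sections \ref{s:pert} and \ref{s:desc}. In Section \ref{s:ver} we deduce its hypothesis from (c).

\subsection{Two perturbations}\label{s:pert}
Fix $0<\eta<1$, and let $\mathcal B$ be the family of cubes which fail the property in Theorem \ref{t:baup}. We must show that $\mathcal B$ is Carleson. Let $\Psi_Q$ be the set of $\psi\in C_c^\infty(8B_Q)$ with
\[
|\psi|\le\ell(Q),\qquad|\nabla\psi|\le1,\qquad|\nabla^2\psi|\le\ell(Q)^{-1}.
\]
Define a seminorm on $\R^n$ by
\[
\iota_Q(e)=\sup_{\psi\in\Psi_Q}\ell(Q)^{-d}\int e\cdot\nabla\psi\,d\sigma .
\]

\begin{lemma}\label{l:holes}
There is $b=b(\eta)\in(0,1)$ such that for each $Q\in\mathcal B$, some subspace $Z_Q$ of dimension $d-1$ satisfies $\iota_Q(e)\ge b\dist(e,Z_Q)$ for all $e\in\R^n$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(Q)$, and let $Z$ be any $d$-dimensional subspace. The union of planes $Y=(E\cap2B_Q)+Z$ contains $E\cap2B_Q$. As $Q\in\mathcal B$, there are $x\in E\cap2B_Q$ and $v\in Z$, with $0<|v|\le4\ell$, such that $\dist(x+v,E)>\eta\ell$.

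Take a smooth $\phi\ge0$, supported in $B(x,\eta\ell)$, which obeys the three bounds defining $\Psi_Q$ and equals $c\eta^2\ell$ on $B(x,\eta\ell/2)$. Then $\psi=\int_0^1\phi(\cdot-sv)\,ds$ belongs to $\Psi_Q$, and $v\cdot\nabla\psi=\phi-\phi(\cdot-v)$. The last term vanishes on $E$. Hence $\iota_Q(v/|v|)\gtrsim\eta^{d+2}$.

By John's ellipsoid theorem there is a quadratic form $\Theta$ with $\Theta\le\iota_Q^2\le n\Theta$. Let $e_1,\dots,e_n$ be orthonormal eigenvectors, in increasing order of eigenvalue. Taking $Z=\operatorname{span}(e_1,\dots,e_d)$ above shows that the $d$-th eigenvalue is at least $c\eta^{2d+4}$. Put $Z_Q=\operatorname{span}(e_1,\dots,e_{d-1})$.
\end{proof}

The second perturbation creates bad cubes while hardly changing $d-1$ prescribed derivatives. It is essential that $\ve$ below does not depend on $\kappa$.

\begin{lemma}\label{l:osc}
There is $\ve>0$, depending only on $\theta$, $n$ and the regularity constant, with the following property. Let $V$ be a subspace of dimension $d-1$, let $\kappa<1$ be a power of $2$, let $Q\in\DD$, and let $f$ be continuous. Then there is $\psi\in C_c^\infty(8B_Q)$ with
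\[
|\psi|\le\ell(Q),\qquad|\nabla\psi|\le1,\qquad|\pi_V\nabla\psi|\le\kappa,\qquad|\nabla^2\psi|\le C_{\ve,\kappa}\,\ell(Q)^{-1},
\]
such that the cubes $P\subset Q$ of side $\kappa\ell(Q)$ which are $(\theta,2\ve)$-bad for $f+\psi$ cover at least half of $Q$ in measure.
\end{lemma}

\begin{proof}
Put $\rho=\kappa\ell(Q)$ and $s=\sqrt\ve$. Identify $V^\perp$ with $\R^k$. Take a nonnegative $\phi\in C_c^\infty((-1,1)^k)$ whose integer translates sum to $1$. Take a cutoff $\chi\in C_c^\infty(8B_Q)$, with the usual derivative bounds, equal to $1$ on $4B_Q$. Let $a_j$ be independent and uniformly distributed in $[-1,1]$, and set
\[
\psi(x)=c\,s\rho\,\chi(x)\sum_{j\in\mathbb Z^k}a_j\,\phi\Big(\frac{\pi_{V^\perp}x}{s\rho}-j\Big).
\]
For small $c=c(n)$ the four bounds always hold. For the third, note that derivatives along $V$ fall only on $\chi$.

Fix $P\subset Q$ of side $\rho$. Choose $x_0,\dots,x_{n+1}$ independently according to normalised $\sigma|_{2B_P}$. For fixed $a=(a_j)$, let $D_P(a)$ be the probability that some affine $A$ satisfies $|f+\psi-A|<2\ve\rho$ at all these points. We claim that $\mathbb E_aD_P\lesssim s$.

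By \eqref{e:thin}, with probability $1-O(s)$ the points $\pi_{V^\perp}x_i$ are pairwise more than $2\sqrt k\,s\rho$ apart. Fix such a tuple. Any $n+2$ points are affinely dependent, so there are numbers $t_i$ with $\sum t_i=0$, $\sum t_ix_i=0$ and $\max|t_i|=|t_{i_0}|=1$. If $A$ exists, then
\[
\Big|\sum_it_i(f+\psi)(x_i)\Big|<2(n+2)\ve\rho .
\]
One of the translates of $\phi$ is at least $2^{-k}$ at the point corresponding to $x_{i_0}$, and it vanishes at the other points. So some $a_j$ enters the sum with a coefficient of size at least $c2^{-k}s\rho$. Conditioning on the other coefficients, we see that the inequality has probability $O(\ve/s)=O(s)$. This proves the claim.

Choose $a$ with $\sum_PD_P(a)\sigma(P)\le Cs\,\sigma(Q)$. If $P$ is not $(\theta,2\ve)$-bad, then $D_P(a)\ge\theta^{n+2}$. So it suffices to take $\ve$ with $Cs\le\theta^{n+2}/2$.
\end{proof}

\subsection{Proof of Proposition \ref{p:wala}: energy descent}\label{s:desc}
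Let $\ve$ and $b$ be as in the two lemmas. We will choose, in this order, a small power $\kappa$ of $2$, a small $t\in(0,1)$, and a large integer $m$. The constants denoted by $C$ and $c$ do not depend on these three parameters.

\subsubsection*{Reduction} We can split $\mathcal B$ into finitely many families, each with the following properties.
\begin{itemize}
\item There is a subspace $V$ of dimension $d-1$ such that $\|\pi_{Z_Q}-\pi_V\|\le\kappa/100$ for all its cubes $Q$.
\item Distinct side lengths differ by a factor of at least $2^m$.
\item Distinct cubes of the same side length have disjoint balls $8B_Q$.
\end{itemize}
Let $\mathcal F$ be a finite subset of one such family, and let $R\in\DD$. It suffices to verify the hypothesis of Lemma \ref{l:pack} with a constant independent of $\mathcal F$ and $R$.

\subsubsection*{The energy} Write $\xi'=\pi_V\xi$ and $\xi''=\pi_{V^\perp}\xi$. Put
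\[
\Phi(\xi)=|\xi'|^2+\kappa|\xi''|^2+(|\xi''|-3)_+^2,\qquad J(f)=\int\Phi(\nabla f)\,d\sigma\quad\text{for }f\in C_c^\infty(\R^n).
\]
The map $\nabla\Phi$ is $4$-Lipschitz, and $\Phi(\xi)\ge1$ when $|\xi|\ge5$. Suppose that $|\xi|\le6$ and $|\xi''|\ge1$. Then $e=\nabla\Phi(\xi)$ satisfies $|e|\le24$ and $|e''|\ge2\kappa$. So $\dist(e,Z_Q)>\kappa$ for $Q\in\mathcal F$, and Lemma \ref{l:holes} gives
\begin{equation}\label{e:slope}
\iota_Q(\nabla\Phi(\xi))>b\kappa .
\end{equation}

\subsubsection*{The construction} Start with $f=0$. Go through the cubes $Q\in\mathcal F$ with $Q\subset R$, in order of non-increasing side length. Skip those contained in a cube which has already been stopped. At $Q$, let $\xi_Q=\nabla f(x_Q)$ for the current $f$, and do one of three things.
\begin{itemize}
\item \emph{Stop.} If $|\xi_Q|>6$, declare $Q$ stopped and leave $f$ unchanged.
\item \emph{Descend.} If $|\xi_Q|\le6$ and $|\xi_Q''|\ge1$, replace $f$ by $f+t\psi$, where $\psi\in\Psi_Q$ satisfies
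\[
\int\nabla\Phi(\xi_Q)\cdot\nabla\psi\,d\sigma\le-b\kappa\,\ell(Q)^d .
\]
Such a $\psi$ exists by \eqref{e:slope} and the symmetry of $\Psi_Q$.
\item \emph{Oscillate.} If $|\xi_Q|\le6$ and $|\xi_Q''|<1$, replace $f$ by $f+\psi$, with $\psi$ from Lemma \ref{l:osc}.
\end{itemize}
Call the three resulting families $\mathsf{Stop}$, $\mathsf{Desc}$ and $\mathsf{Osc}$. Call the final function $f_*$.

When $Q$ is reached, only strictly larger cubes have changed $f$ on $8B_Q$. At each point, at most one cube of each generation has done so. Hence $|\nabla^2f|\le C_{\ve,\kappa}2^{-m}\ell(Q)^{-1}$ on $8B_Q$. For large $m$ we therefore have, at that moment,
\begin{equation}\label{e:frozen}
|\nabla f-\xi_Q|\le t\quad\text{on }8B_Q .
\end{equation}
If $f$ is changed at $Q$, then afterwards $|\nabla f|\le8$ on $8B_Q$. By induction, $f_*$ is $8$-Lipschitz.

\subsubsection*{Counting the oscillations} After a cube $Q\in\mathsf{Osc}$ has been treated, the remaining steps change $f$ on $8B_Q$ by at most $2^{1-m}\ell(Q)$. For large $m$ this is less than $\ve\kappa\ell(Q)$. So the cubes $P\subset Q$ given by Lemma \ref{l:osc} are $(\theta,\ve)$-bad for $f_*$. Each $P$ determines $Q$, because $\ell(P)=\kappa\ell(Q)$. The hypothesis, applied to $f_*/8$, gives
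\begin{equation}\label{e:osc}
\sum_{Q\in\mathsf{Osc}}\sigma(Q)\le C_1\sigma(R),\qquad C_1=2C(\ve/8).
\end{equation}
The constant $C_1$ does not depend on $\kappa$.

\subsubsection*{The change in energy} Consider an oscillation at $Q$. By \eqref{e:frozen}, on $8B_Q$ we have $|(\nabla f)''|\le3$ both before and after the step. So the third term of $\Phi$ remains $0$, and the second increases by at most $9\kappa$. The first increases by at most $14\kappa+\kappa^2$. Thus $J$ increases by at most $C\kappa\sigma(Q)$.

Consider a descent at $Q$. By Taylor's formula and \eqref{e:frozen},
\[
\Phi(\nabla f+t\nabla\psi)-\Phi(\nabla f)\le t\,\nabla\Phi(\xi_Q)\cdot\nabla\psi+6t^2\one_{8B_Q}.
\]
So the increment of $J$ is at most $(-tb\kappa+Ct^2)\ell(Q)^d$. Take $t$ to be a small multiple of $b\kappa$. Then $J$ decreases by at least $ctb\kappa\,\sigma(Q)$.

Summing over all steps and using \eqref{e:osc}, we obtain
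\begin{equation}\label{e:energy}
J(f_*)+ctb\kappa\sum_{Q\in\mathsf{Desc}}\sigma(Q)\le CC_1\kappa\,\sigma(R).
\end{equation}

\subsubsection*{The stopped cubes} These are disjoint. When $Q$ is stopped, $|\nabla f|\ge5$ on $8B_Q$ by \eqref{e:frozen}. Any later change takes place at a cube $Q'$ disjoint from $Q$. If $\ell(Q')=\ell(Q)$, then $8B_{Q'}$ misses $8B_Q$. Otherwise $\ell(Q')\le2^{-m}\ell(Q)$ and $x_{Q'}\notin c_1B_Q$, so for large $m$ the ball $8B_{Q'}$ misses $\frac12c_1B_Q$. Hence $\Phi(\nabla f_*)\ge1$ on $\frac12c_1B_Q$, and
\[
\sum_{Q\in\mathsf{Stop}}\sigma(Q)\le CJ(f_*)\le CC_1\kappa\,\sigma(R).
\]
Choose $\kappa$ so that the right side is at most $\frac12\sigma(R)$. The cubes of $\mathcal F$ which lie in $R$ and in no stopped cube belong to $\mathsf{Osc}\cup\mathsf{Desc}$. They are controlled by \eqref{e:osc} and \eqref{e:energy}. By Lemma \ref{l:pack}, $\mathcal B$ is Carleson. Since $\eta$ was arbitrary, Theorem \ref{t:baup} shows that $E$ is UR. \qed

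\subsection{Proof of Theorem \ref{t:A}: (c) implies (a)}\label{s:ver}
Assume (c). We verify the hypothesis of Proposition \ref{p:wala}. The constants $\theta$ and $\tau$ below depend only on $d$ and on the regularity and corkscrew constants. After them we choose $\lambda$. Then, given $\ve$, we choose $\eta$, $\tau_1$ and $\lambda_1$, in that order.

Let $f$ be $1$-Lipschitz on $\R^{d+1}$ and let $R\in\DD$. We will check the hypothesis of Lemma \ref{l:pack} at $R$. Whether a cube $P\subset R$ is bad depends only on $f|_{4B_R}$ modulo constants. Subtract $f(x_R)$, and truncate above and below by $\pm\dist(\cdot,\R^{d+1}\setminus8B_R)$. We may thus assume that $f$ is $1$-Lipschitz and vanishes outside $8B_R$. Then $\one_{8B_R}$ is a Haj\l{}asz gradient of $f|_E$. So (c) provides an extension $u$ with
\[
\|\NN(\nabla u)\|_p^p+\|\dS(\delta\nabla^2u)\|_p^p\lesssim\sigma(R).
\]
Define the following subsets of $E$:
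\[
F=\{\NN(\nabla u)\le\lambda\},\qquad F^*=\{M\one_{E\setminus F}\le\tau\},\qquad F^{**}=\{M\one_{E\setminus F^*}\le\tau\}.
\]
We have $\sigma(E\setminus F^{**})\lesssim\tau^{-2}\lambda^{-p}\sigma(R)$. Given $\tau$, fix $\lambda\ge1$ so that $\sigma(E\setminus F^{**})\le\frac14\sigma(R)$.

We first compare $u$ with $f$ inside $\Omega$. Since there need not be any non-tangential path from a given point to $E$, we use Lemma \ref{l:poinc} instead.

\begin{lemma}\label{l:close}
Let $\tau$ be small. If $y\in\Omega$, $\delta(y)\le\ell(R)$ and $\Delta(y)$ meets $F^*$, then $|\nabla u|\le\lambda$ on $B(y,\delta(y)/2)$ and $|u(y)-f(y)|\lesssim\lambda\delta(y)$.
\end{lemma}

\begin{proof}
Put $\rho=\delta(y)$ and $B=B(\hat y,2\rho)$. The ball $3B$ meets $F^*$, so $\sigma(3B\setminus F)\lesssim\tau\rho^d$. On $\Omega$ define
\[
\zeta(z)=\min\Big\{1,\Big(4-\frac{2\dist(z,F)}{\delta(z)}\Big)_+\Big\}.
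\]
If $\zeta(z)>0$, then $\Delta(z)$ meets $F$, and so $|\nabla u(z)|\le\lambda$. For small $\tau$ and $z\in B(y,\rho/2)$, the ball $B(\hat z,\delta(z)/2)\subset3B$ must meet $F$. So $\zeta=1$ on $B(y,\rho/2)$, which gives the first assertion.

We have $|\nabla\zeta|\lesssim\delta^{-1}\one_T$ a.e., where $T=\{z\in\Omega:\frac32\delta(z)<\dist(z,F)<2\delta(z)\}$. If $z\in T\cap B$, then every $x\in E\cap B(\hat z,\delta(z)/4)$ lies in $3B\setminus F$ and satisfies $|x-z|\approx\delta(z)\approx\dist(x,F)$. By Fubini's theorem,
\[
\int_{B\cap\Omega}|\nabla\zeta|\lesssim\int_{T\cap B}\frac{\sigma(B(\hat z,\delta(z)/4))}{\delta(z)^{d+1}}\,dz\lesssim\sigma(3B\setminus F)\lesssim\tau\rho^d .
\]
Put $a=\frac12|u(y)-f(y)|$. We may assume that $a\ge\lambda\rho$. Then $w=\zeta\min\{|u-f|,a\}$ equals $a$ on $B(y,\rho/2)$. Also $|\nabla w|\le2\lambda+a|\nabla\zeta|$ a.e., and $w^*=0$ a.e. because $u$ extends $f$. Lemma \ref{l:poinc} gives
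\[
a\rho^{d+1}\lesssim\lambda\rho^{d+2}+\tau a\rho^{d+1}.
\]
For small $\tau$ the last term can be absorbed, so $a\lesssim\lambda\rho$.
\end{proof}

For $0<\eta<c_0/8$ and $P\subset R$, put
\[
X_P=\{z\in\Omega\cap2B_P:\delta(z)>\eta\ell(P)/2\},\qquad H_P=\ell(P)^{1-d}\int_{X_P}|\nabla^2u|^2 .
\]
Here we decrease $c_0$, if necessary, so that the corkscrew condition holds for all the balls $B_P$.

\begin{lemma}\label{l:portion}
There is $\theta>0$ such that the following holds for small $\tau$. If $P\subset R$ meets $F^{**}$, then there is an affine function $A$ with
\[
|f-A|\le\big(C\lambda\eta+C_\eta H_P^{1/2}\big)\ell(P)
\]
on a subset of $E\cap2B_P$ of measure at least $\theta\sigma(2B_P)$.
\end{lemma}

\begin{proof}
Put $r=\ell(P)$, and let $B_0\subset B_P\cap\Omega$ be a ball of radius $c_0r$. Let $U$ be the component of $B_P\cap\Omega\cap\{\delta>\eta r\}$ which contains $\frac12B_0$. Put $U'=U\cap\{\delta<2\eta r\}$.

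The function $w=\one_U\min\{1,\delta/(\eta r)-1\}$ is locally Lipschitz in $B_P\cap\Omega$. It equals $1$ on $\frac12B_0$, and $w^*=0$. Also $|\nabla w|\le(\eta r)^{-1}\one_{U'}$ a.e. So Lemma \ref{l:poinc} gives $|U'|\gtrsim\eta r^{d+1}$. Let $\Sigma=\bigcup_{y\in U'}\Delta(y)$, which lies in $2B_P$. By Fubini's theorem,
\[
|U'|(\eta r)^d\lesssim\int_{U'}\sigma(\Delta(y))\,dy\lesssim(\eta r)^{d+1}\sigma(\Sigma).
\]
Hence $\sigma(\Sigma)\ge2\theta\sigma(2B_P)$, where $\theta$ depends only on $d$ and on the regularity and corkscrew constants. If $\tau\le\theta$, then $\sigma(\Sigma\cap F^*)\ge\theta\sigma(2B_P)$, because $P$ meets $F^{**}$.

For $y\in U$ put $B_y=B(y,\eta r/2)\subset X_P$. Let $A_y$ be the affine function for which $u-A_y$ and its gradient have mean zero on $B_y$. Two applications of the Poincar\'e inequality give $\fint_{B_y}|u-A_y|\le C_\eta rH_P^{1/2}$. If $y,y'\in U$ and $|y-y'|\le\eta r/4$, comparison on $B_y\cap B_{y'}$ gives
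\[
\sup_{2B_P}|A_y-A_{y'}|\le C_\eta rH_P^{1/2}.
\]
Since $U$ is connected, any two of its points are linked by at most $C_\eta$ such steps, through a maximal $\eta r/8$-separated subset. So this bound holds for all $y,y'\in U$. Let $A$ be any one of the $A_y$.

Finally let $x\in\Sigma\cap F^*$, say $x\in\Delta(y)$ with $y\in U'$. Then $|x-y|<4\eta r$. By Lemma \ref{l:close} we have $|\nabla A_y|\le\lambda$, $|A_y(y)-u(y)|\le\lambda\eta r$ and $|u(y)-f(y)|\lesssim\lambda\eta r$. Therefore $|f(x)-A_y(x)|\lesssim\lambda\eta r$, and the lemma follows.
\end{proof}

Given $\ve>0$, fix $\eta$ with $C\lambda\eta<\ve/2$. By Lemma \ref{l:portion}, a $(\theta,\ve)$-bad cube $P\subset R$ which meets $F^{**}$ has $H_P\ge c_\ve>0$. Put
\[
F_1=\{\dS(\delta\nabla^2u)\le\lambda_1\},\qquad R'=R\cap F^{**}\cap\{M\one_{E\setminus F_1}\le\tau_1\}.
\]
Here $\tau_1$ is a small multiple of $\eta^d$, and $\lambda_1$ is so large that $\sigma(R')\ge\frac12\sigma(R)$.

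Suppose that $P\subset R$ meets $R'$ and that $z\in X_P$. Then $\Delta(z)\subset6B_P\subset7B_R$ and $\sigma(\Delta(z))\gtrsim\eta^d\sigma(6B_P)$. By the choice of $\tau_1$, the set $F_1$ contains at least half of $\Delta(z)$ in measure. The sets $X_P$ have overlap at most $C_\eta$, and $\delta\approx_\eta\ell(P)$ on $X_P$. Hence
\begin{align*}
\sum_{P\subset R,\ P\cap R'\ne\emptyset}H_P\,\sigma(P)
&\le C_\eta\int_\Omega|\nabla^2u(z)|^2\,\delta(z)^{1-d}\,\sigma\big(\Delta(z)\cap F_1\cap7B_R\big)\,dz\\
&=C_\eta\int_{F_1\cap7B_R}\dS(\delta\nabla^2u)^2\,d\sigma\ \lesssim\ C_\eta\lambda_1^2\,\sigma(R).
\end{align*}
So the bad cubes in $R$ which meet $R'$ have total measure at most $C_\ve\sigma(R)$. The maximal subcubes of $R$ which miss $R'$ have total measure at most $\frac12\sigma(R)$. No constant depends on $f$ or $R$. Lemma \ref{l:pack} now gives the hypothesis of Proposition \ref{p:wala}, so $E$ is UR. This completes the proof of Theorem \ref{t:A}. \qed

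\end{document}
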